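\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\qbr}{q_{\rm br}}
\newcommand{\qj}{q_{\rm jump}}
\newcommand{\ql}{q_{\rm lrsb}}
\newcommand{\ms}{m_{\rm SM}}

\title{The optimal Griffiths-type theorem for spin glass models\\ and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\qbr$ be the standard deviation of the replica overlap, and let $\qj$ be half the jump in the derivative of the two-replica free energy at zero replica coupling. Itoi, Mukaida, and Tasaki proved $\qj\ge\qbr^2/4$ for classical short-range spin glasses and conjectured the optimal bound $\qj\ge\qbr$. We prove this conjecture. The proof also covers long-range models, quantum models, and ground states. We then prove a converse for the classical Edwards-Anderson model: there is always a Gibbs state with $\qbr\ge\qj/\sqrt3$. If there is no field, or if the couplings and fields have even log-concave densities, a mixture of two boundary conditions attains $\qbr=\qj$. Finally, we find the sharp relation between $\qj$ and the order parameter for the breaking of the permutation symmetry of three replicas, correcting a theorem of the same authors.

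\medskip\noindent
{\bf Keywords:} spin glass, replica overlap, Griffiths' theorem, coupled replicas, quantum spin system
\end{abstract}

\tableofcontents

\section{Introduction}
Order in a spin glass can be detected through the fluctuations of the overlap between two replicas, or through the response of the replicas to a weak mutual coupling. In the physics literature the two criteria are linked by identifying the limiting responses to attractive and repulsive couplings with the two ends of the overlap distribution \cite{MPRRZ}. This paper examines how much of that link can be proved without knowing the phase structure.

The model for such results is Griffiths' theorem for the Ising ferromagnet \cite{G}. It states that
\begin{equation}\label{e:G}
\ms\ge m_{\rm LRO},
\end{equation}
where $\ms$ is the spontaneous magnetization and $m_{\rm LRO}$ is the limiting root mean square of the magnetization density in the symmetric state. Koma and Tasaki \cite{KT} extended it to non-random quantum systems with a symmetry.

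For spin glasses, van Enter and Griffiths \cite{vEG} studied the limits $q_+$ and $q_-$ of the mean overlap as the replica coupling tends to zero from above and from below. Set $\qj=(q_+-q_-)/2$, and let $\qbr$ be the standard deviation of the overlap of uncoupled replicas. For classical short-range models, Itoi, Mukaida, and Tasaki \cite{IMT} proved $\qj\ge\qbr$ in the presence of spin-flip symmetry, and
\begin{equation}\label{e:IMT}
\qj\ge\qbr^2/4
\end{equation}
in general. They conjectured that $\qj\ge\qbr$ holds without symmetry, and for long-range models too. They also left the quantum case open, because their proof conditions on the spins outside a block. For quantum systems with Gaussian disorder, Itoi \cite{I} had earlier given a qualitative result connecting overlap fluctuations with spontaneous replica symmetry breaking.

Our first result, Theorem~\ref{t:main}, proves $\qj\ge\qbr$ in all these settings and identifies the case of equality. It does so by showing that every limiting overlap distribution is supported in $[q_-,q_+]$. For classical systems the underlying convexity argument is an old one. It goes back to \cite{G}, and versions for random lattice systems appear in \cite{S,GAL}. For quantum systems we replace it by an estimate of the free energy spent in an approximate measurement of the overlap.

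The converse fails for the open boundary condition: the random field Ising model can have $\qbr=0$ and $\qj>0$ \cite{C,IMT}. Our second result, Theorem~\ref{t:conv}, shows that it does hold in the classical Edwards-Anderson (EA) model once all Gibbs states are admitted. For a class of distributions that includes centered Gaussian couplings and fields, $\qj$ is \emph{exactly} the largest possible value of $\qbr$, in every dimension and at every positive temperature.

For this equality we must show that two states with the smallest mutual overlap can both be given the largest self-overlap. This is related to the single-replica equivalence of Newman, Read, and Stein \cite{NRS}, which compares the pure states within one Gibbs state drawn from a metastate. Here we have to compare states selected by arbitrary functions of the disorder. We use the fact that the disorder remains log-concave when it is conditioned on a spin configuration. For Gaussian disorder this observation is used by Aronow, Lopatto, Marinari, and Parisi \cite{ALMP} and in earlier work cited there.

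Our third result, Theorem~\ref{t:rsb}, concerns the three-replica order parameter $\ql$ of \cite{IMT}. Theorem~3.3 of that paper asserts $\ql\ge2\qj$. This is false in the stated generality, and the sharp general relation is $\qj\le\ql\le2\qj$.

Section~\ref{s:def} introduces the models and order parameters. Section~\ref{s:res} states the three theorems and proves the third, and section~\ref{s:proof} proves the other two. Section~\ref{s:dis} describes what remains open. The appendices verify our assumptions and give examples showing sharpness.

\section{Definitions}\label{s:def}
\subsection{Single system}
We begin with the model of \cite{IMT}. Let $\La_L=\{1,\dots,L\}^d$ and $N=L^d$. Denote by $\mathcal B_L$ the set of nearest-neighbor bonds in $\La_L$, by $\partial\La_L$ the outer boundary, and by $\partial\mathcal B_L$ the set of neighboring pairs $(x,u)\in\La_L\times\partial\La_L$. The \emph{EA model} has spins $\sigma_x=\pm1$ and Hamiltonian
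\begin{equation}\label{e:EA}
H_L(\sigma;b)=-\sum_{\{x,y\}\in\mathcal B_L}J_{x,y}\sigma_x\sigma_y-\sum_{(x,u)\in\partial\mathcal B_L}J_{x,u}\sigma_xb_u-\sum_{x\in\La_L}h_x\sigma_x,
\end{equation}
where $b\in[-1,1]^{\partial\La_L}$. The $J_{x,y}$ and the $h_x$ form two independent i.i.d.\ families with finite first moments. Either family may be deterministic. The disorder average is written $\E$.

Let $\mu_b$ be the probability measure proportional to $e^{-\beta H_L(\sigma;b)}$. A \emph{Gibbs state} on $\La_L$ is a mixture $\int\mu_b\,\pi(db)$, where the probability measure $\pi$ may depend on the disorder. The restriction to $\La_L$ of any infinite-volume Gibbs measure has this form.

A \emph{general model} is a sequence of random self-adjoint operators $H=H_N$ on $(\mathbb C^s)^{\otimes N}$, with $N\uparrow\infty$. States are density matrices, $\rho(A)=\Tr\rho A$, and $S(\rho)=-\Tr\rho\log\rho$. Classical models correspond to diagonal matrices. We regard the EA model as the general model with $H=H_L(\cdot\,;0)$.

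The inverse temperature $\beta\in(0,\infty]$ is fixed throughout. For a Hamiltonian $\mathcal H$ we write
\[
F(\mathcal H)=-\frac1{\beta N}\log\Tr e^{-\beta\mathcal H}.
\]
For $\beta=\infty$ this means the lowest eigenvalue divided by $N$, and $1/\beta=0$.

\subsection{Replicated systems}
The Hamiltonian of $n$ uncoupled replicas is $H^{(n)}=H^1+\dots+H^n$, where $H^\alpha$ is a copy of $H$, with the same disorder, acting on replica $\alpha$. Fix a self-adjoint operator $r$ on $\mathbb C^s\otimes\mathbb C^s$ that is invariant under exchange of the factors and has $\|r\|\le1$. The overlap is
\[
R^{\alpha,\gamma}=\frac1N\sum_xr_x^{\alpha,\gamma},\qquad R=R^{1,2},
\]
where $r_x^{\alpha,\gamma}$ is $r$ acting at site $x$ of replicas $\alpha$ and $\gamma$. In the EA model we take $r_x^{\alpha,\gamma}=\sigma_x^\alpha\sigma_x^\gamma$.

The free energies gained by coupling the replicas are
\begin{align*}
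\phi_N(\la)&=F(H^{(2)})-F(H^{(2)}-\la NR),\\
\psi_N(\la)&=F(H^{(3)})-F\bigl(H^{(3)}-\la N(R^{1,2}-R^{1,3})\bigr).
\end{align*}
These functions are convex, with $|\phi_N(\la)|\le|\la|$ and $|\psi_N(\la)|\le2|\la|$. Hence $\phi=\limsup_N\E\phi_N$ and $\psi=\limsup_N\E\psi_N$ are convex, and we can define
\begin{equation}\label{e:q}
q_\pm=\lim_{\la\to\pm0}\frac{\phi(\la)}\la,\qquad \qj=\frac{q_+-q_-}2,\qquad \ql=\lim_{\la\downarrow0}\frac{\psi(\la)}\la .
\end{equation}
In the EA model $\E\phi_N$ and $\E\psi_N$ converge, by the existence of the thermodynamic limit \cite[Lemma~2.1]{IMT}, and $\qj$ and $\ql$ agree with the quantities of \cite{IMT}.

The \emph{excess free energy} of a state $\rho$ of $n$ replicas is
\[
\Delta(\rho)=\frac1N\Bigl\{\rho(H^{(n)})-\frac1\beta S(\rho)\Bigr\}-F(H^{(n)}).
\]
The Gibbs variational principle gives $\Delta\ge0$ and
\begin{equation}\label{e:var}
\phi_N(\la)=\max_\rho\{\la\rho(R)-\Delta(\rho)\},\qquad
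\psi_N(\la)=\max_\rho\{\la\rho(R^{1,2}-R^{1,3})-\Delta(\rho)\},
\end{equation}
with the maxima attained at the thermal states of the coupled Hamiltonians. The functional $\Delta$ is convex, and it is additive under tensor products. By subadditivity of the entropy, it does not increase when a replica is traced out.

A sequence of disorder-dependent two-replica states $\rho_N$ is an \emph{equilibrium sequence} if $\E\Delta(\rho_N)\to0$. The basic example is the thermal state of $H^{(2)}$, or any ground state if $\beta=\infty$. More generally, the thermal state of $H+W$ has $\Delta\le2\|W\|/N$. Every Gibbs state $\mu$ of the EA model therefore satisfies
\[
\E\Delta(\mu)\le\frac2N\sum_{(x,u)\in\partial\mathcal B_L}\E|J_{x,u}|=O(1/L).
\]
So $\mu\otimes\mu'$ is an equilibrium sequence for any Gibbs states $\mu,\mu'$. The same bound covers periodic boundary conditions.

The overlap distribution $P_N$ of an equilibrium sequence is the probability measure on $[-1,1]$ given by $\int f\,dP_N=\E\rho_N(f(R))$. Its broadening is
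\begin{equation}\label{e:qbr}
\qbr=\limsup_{N\uparrow\infty}\sqrt{\E\rho_N(R^2)-\bigl(\E\rho_N(R)\bigr)^2}.
\end{equation}
For $\rho_N=\mu_0\otimes\mu_0$ this is the quantity in \eqref{e:IMT}.

We shall use two assumptions. The first is self-averaging of the free energy, and the second is a weak form of locality.
\begin{itemize}
\item[(A)] $\E|\phi_N(\la)-\E\phi_N(\la)|\to0$ for every $\la$.
\item[(B)] $N^{-1}\,\E\bigl\|[R,[R,H^{(2)}]]\bigr\|\to0$.
\end{itemize}

\begin{lemma}[Validity of the assumptions]\label{l:AB}
Let $H=\sum_i\xi_iO_i$, where the $\xi_i$ are independent real random variables and $O_i$ is a non-random self-adjoint operator of norm at most one acting on $k_i$ sites. All of these may depend on $N$.

Assumption {\rm(A)} holds if $\sum_i\Var\xi_i=o(N^2)$. It also holds if there are $O(N)$ terms and the $\xi_i$ are uniformly integrable.

Assumption {\rm(B)} holds if $\sum_i'k_i^2\,\E|\xi_i|=o(N^3)$, where the sum is over those $i$ for which $O_i\otimes1$ does not commute with $R$.
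\end{lemma}

The proof is in Appendix~\ref{a:AB}. The lemma covers the EA model and its finite-range quantum versions, such as the transverse-field and Heisenberg models, with only first moments of the disorder. It covers the Sherrington-Kirkpatrick (SK), mixed $p$-spin, and random energy models, with or without a transverse field: expanded in products of spins, they have $\sum_i\Var\xi_i=O(N)$. It also covers the quantum Heisenberg SK model, for which the primed sum is $O(N^{3/2})$.

\section{Relations between the order parameters}\label{s:res}
\subsection{Optimal Griffiths-type theorem for classical and quantum models}
Our main theorem requires no symmetry and no translation invariance.

\begin{theorem}[Optimal Griffiths-type theorem]\label{t:main}
Consider a general model satisfying {\rm(A)} and {\rm(B)}, with $\beta\in(0,\infty]$. For any equilibrium sequence, every weak limit point of $P_N$ is supported in $[q_-,q_+]$, and
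\begin{equation}\label{e:main}
\qj\ge\qbr.
\end{equation}
Equality holds if and only if $\frac12(\delta_{q_-}+\delta_{q_+})$ is a limit point of $P_N$.
\end{theorem}

For the EA model, \eqref{e:main} is the conjectured inequality (5.5) of \cite{IMT}, with no additional hypothesis and with arbitrary boundary conditions. If a symmetry of one replica reverses the sign of $R$, then $q_-=-q_+$ and $\qj$ is the Edwards-Anderson order parameter $q_{\rm EA}=q_+$. Thus the bound $q_{\rm EA}\ge\qbr$ of \cite[Theorem~3.1]{IMT} also extends to long-range and quantum models.

The inequality cannot be improved. Every value in $[0,1)$ occurs as $\qj=\qbr$ in an Ising ferromagnet with the open boundary condition (Appendix~\ref{a:Ising}). Neither (A) nor (B) can be omitted (Appendix~\ref{a:AB}).

\subsection{Converse theorem for the EA model}
We now ask how much broadening is forced by a nonzero $\qj$. As is usual for the overlap distribution, we draw the two replicas independently from the \emph{same} state. For the EA model with $\beta<\infty$, let $\qbr^*$ be the supremum of \eqref{e:qbr} over all sequences of the form $\mu\otimes\mu$, with $\mu$ a Gibbs state on $\La_L$.

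We determine $\qbr^*$ exactly under either of the following conditions.
\begin{itemize}
\item[(S1)] $h_x=0$, and the distribution of $J_{x,y}$ is arbitrary.
\item[(S2)] Both $J_{x,y}$ and $h_x$ have even log-concave densities.
\end{itemize}
Condition (S2) includes centered Gaussian, uniform, and two-sided exponential distributions of any width. Under (S2) a typical sample has no spin-flip symmetry.

\begin{theorem}[Converse of the Griffiths-type theorem]\label{t:conv}
In the EA model with any $d\ge1$ and $0<\beta<\infty$,
\begin{equation}\label{e:conv}
\qj/\sqrt3\le\qbr^*\le\qj .
\end{equation}
Suppose in addition that {\rm(S1)} or {\rm(S2)} holds. Then there are disorder-dependent $b,b'\in\{\pm1\}^{\partial\La_L}$ for which the overlap distribution converges to $\delta_{q_+}$ in both $\mu_b\otimes\mu_b$ and $\mu_{b'}\otimes\mu_{b'}$, and to $\delta_{q_-}$ in $\mu_b\otimes\mu_{b'}$. Consequently
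\begin{equation}\label{e:eq}
\qbr^*=\qj,
\end{equation}
and the supremum is attained by $\mu=(\mu_b+\mu_{b'})/2$.
\end{theorem}

For every distribution of the disorder, then, the two-replica free energy is non-differentiable at zero coupling \emph{if and only if} the overlap distribution is broad in some sequence of Gibbs states.

\subsection{Breaking of the permutation symmetry of three replicas}
A nonzero $\ql$ means that an infinitesimal perturbation distinguishes replica 2 from replica 3. This notion, which originates with Guerra \cite{Gu}, is called literal replica symmetry breaking in \cite{IMT}.

Theorem~3.3 of \cite{IMT} deduces $\ql\ge2\qj$ from the concavity and symmetry of the three-replica free energy $f^{(3)}(\la,\la')$, where $\la$ and $\la'$ multiply $R^{1,2}$ and $R^{1,3}$. Its proof treats a pair of one-sided partial derivatives as the slope of a supporting plane, which it need not be. The function $f^{(3)}(\la,\la')=-|\la+\la'|$ satisfies the hypotheses of that theorem, yet gives $\qj=1$ and $\ql=0$. The qualitative conclusion can be recovered by introducing a fourth replica.

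\begin{theorem}[Sharp bounds on literal replica symmetry breaking]\label{t:rsb}
In any general model for which $\E\phi_N$ converges pointwise,
\begin{equation}\label{e:rsb}
\qj\le\ql\le2\qj .
\end{equation}
In the EA model with $\beta<\infty$ and {\rm(S1)} or {\rm(S2)}, one has $\ql=2\qj$.
\end{theorem}

\begin{proof}
Let $\la>0$. Subscripts on a state will indicate its marginals. Any three-replica state satisfies $\Delta(\rho)\ge\frac12\{\Delta(\rho_{12})+\Delta(\rho_{13})\}$, so \eqref{e:var} gives
\[
\psi_N(\la)\le\tfrac12\{\phi_N(2\la)+\phi_N(-2\la)\}.
\]
Next let $\rho^\pm$ be maximizers for $\phi_N(\pm\la)$, and put $\rho=\rho^+\otimes\rho^-$ on replicas $1,2,3,4$. Then
\begin{align*}
\phi_N(\la)+\phi_N(-\la)&=\la\rho(R^{1,2}-R^{3,4})-\Delta(\rho)\\
&\le\tfrac12\bigl\{2\la\rho(R^{2,1}-R^{2,3})-\Delta(\rho_{123})\bigr\}
+\tfrac12\bigl\{2\la\rho(R^{3,2}-R^{3,4})-\Delta(\rho_{234})\bigr\}\\
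&\le\psi_N(2\la).
\end{align*}
Averaging these two inequalities, letting $N\uparrow\infty$, dividing by $\la$, and letting $\la\downarrow0$ gives \eqref{e:rsb}.

Under (S1) or (S2), insert $\mu_b\otimes\mu_b\otimes\mu_{b'}$ into \eqref{e:var}, with $b,b'$ from Theorem~\ref{t:conv}. This gives $\psi(\la)\ge\la(q_+-q_-)$, and hence $\ql\ge2\qj$.
\end{proof}

Both constants in \eqref{e:rsb} are optimal, already for classical short-range models (Appendix~\ref{a:Ising}). Combining Theorems~\ref{t:main} and \ref{t:rsb} strengthens the bound $\ql\ge\qbr^2/2$ stated in \cite[Corollary~3.4]{IMT}.

\begin{corollary}[Broadening and literal replica symmetry breaking]
If {\rm(A)} and {\rm(B)} hold and $\E\phi_N$ converges pointwise, then $\ql\ge\qbr$ for every equilibrium sequence.
\end{corollary}

\section{Proofs}\label{s:proof}
\subsection{Proof of Theorem~\ref{t:main}}
In the thermal state of a classical model, Markov's inequality bounds the probability of $R\ge q$ by $e^{\beta N\{\phi_N(\la)-\la q\}}$ for $\la>0$. In a quantum model $\phi_N$ is no longer the logarithmic moment generating function of $R$. We use the following substitute.

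\begin{lemma}\label{l:core}
Let $\theta:\mathbb R\to\mathbb R$ be smooth, and let $\chi=\sin^2\theta$. There is a constant $C$, depending only on $\theta$, such that for every $H$, every two-replica state $\rho$, and every $\la\in\mathbb R$,
\begin{equation}\label{e:core}
\rho\Bigl(\chi(R)\{\la R-\phi_N(\la)\}\Bigr)\le\Delta(\rho)+\frac{\log2}{\beta N}+\frac CN\bigl\|[R,[R,H^{(2)}]]\bigr\| .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main} given Lemma~\ref{l:core}]
Fix $\ep>0$. By \eqref{e:q}, there is $\la>0$ such that $\E\phi_N(\la)\le\la(q_++\ep)$ for all large $N$. Choose $\theta$ so that $\chi(q)=0$ for $q\le q_++2\ep$ and $\chi(q)=1$ for $q\ge q_++3\ep$. Then, for every $q$,
\[
\chi(q)\{\la q-\phi_N(\la)\}\ge|\la|\ep\,\chi(q)-|\phi_N(\la)-\E\phi_N(\la)| .
\]
Insert this into \eqref{e:core} and average over the disorder. By (A), (B), and $\E\Delta(\rho_N)\to0$, we get $\int\chi\,dP_N\to0$. Thus $P_N([q_++3\ep,\infty))\to0$.

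For the lower tail, take $\la<0$ such that $\E\phi_N(\la)\le\la(q_--\ep)$ for large $N$. Take $\chi(q)=0$ for $q\ge q_--2\ep$ and $\chi(q)=1$ for $q\le q_--3\ep$. The same displayed inequality holds, and gives $P_N((-\infty,q_--3\ep])\to0$.

Every limit point $P$ is therefore supported in $[q_-,q_+]$. If its mean is $\bar q$, its variance equals
\[
\qj^2-\Bigl(\bar q-\frac{q_++q_-}2\Bigr)^2-\int(q_+-q)(q-q_-)\,P(dq).
\]
This is at most $\qj^2$, with equality exactly when $P=\frac12(\delta_{q_-}+\delta_{q_+})$. By compactness, $\qbr^2$ is the largest variance of a limit point.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:core}]
Let $A_1=\sin\theta(R)$ and $A_2=\cos\theta(R)$, so that $A_1^2+A_2^2=1$. These operators define a measurement with probabilities $p_j=\rho(A_j^2)$ and resulting states $\rho_j=A_j\rho A_j/p_j$. Terms with $p_j=0$ are omitted below.

We first bound the loss of entropy. With $X_j=A_j\rho^{1/2}$, the state $\rho_j=X_jX_j^*/p_j$ has the same spectrum as $\tau_j=X_j^*X_j/p_j$. Moreover $\sum_jp_j\tau_j=\rho$. The standard mixing inequality $S(\sum_jp_j\tau_j)\le\sum_jp_jS(\tau_j)-\sum_jp_j\log p_j$ gives
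\begin{equation}\label{e:ent}
S(\rho)\le\sum_jp_jS(\rho_j)+\log2 .
\end{equation}

For the energy we use the IMS localization identity, which is checked by expanding the commutators:
\begin{equation}\label{e:IMS}
\sum_jA_jH^{(2)}A_j-H^{(2)}=-\frac12\sum_j[A_j,[A_j,H^{(2)}]].
\end{equation}
Since $\|R\|\le1$, we may write $A_j=\int u_j(t)e^{itR}\,dt$ with Schwartz functions $u_j$ depending only on $\theta$. For any operator $X$ one has $\|[e^{itR},X]\|\le|t|\,\|[R,X]\|$. Hence $\|[A_j,X]\|\le c_j\|[R,X]\|$, where $c_j=\int|tu_j(t)|\,dt$. As $A_j$ commutes with $R$,
\[
\|[A_j,[A_j,X]]\|\le c_j\|[R,[A_j,X]]\|=c_j\|[A_j,[R,X]]\|\le c_j^2\|[R,[R,X]]\| .
\]

Together with \eqref{e:ent} and \eqref{e:IMS}, this bounds $p_1\Delta(\rho_1)+p_2\Delta(\rho_2)$ by the right-hand side of \eqref{e:core}, with $C=(c_1^2+c_2^2)/2$. Finally $\Delta(\rho_2)\ge0$, while \eqref{e:var} gives
\[
p_1\Delta(\rho_1)\ge p_1\{\la\rho_1(R)-\phi_N(\la)\},
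\]
and the last expression is the left-hand side of \eqref{e:core}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:conv}}
For the rest of this section we treat the EA model with $\beta<\infty$. For vectors indexed by a box $\La$, write $(v,v')=|\La|^{-1}\sum_{x\in\La}v_xv'_x$ and $\|v\|^2=(v,v)$. Let $m(b)=(\mu_b(\sigma_x))_{x\in\La_L}$, so that $\mu_b\otimes\mu_{b'}(R)=(m(b),m(b'))$. With extrema taken over $b,b'\in\{\pm1\}^{\partial\La_L}$, define
\begin{gather*}
q_+(L)=\E\max_b\|m(b)\|^2,\qquad q_-(L)=\E\min_{b,b'}\,(m(b),m(b')),\\
D(L)=\E\max_{b,b'}\|m(b)-m(b')\|^2 .
\end{gather*}

\begin{lemma}\label{l:bc}
{\rm(i)} $q_\pm(L)\to q_\pm$ as $L\uparrow\infty$.

{\rm(ii)} Under {\rm(S1)} or {\rm(S2)}, $D(L)\to2(q_+-q_-)$.
\end{lemma}

Part (i) is essentially due to van Enter and Griffiths \cite{vEG}. We include its proof because the same construction is needed for (ii).

\begin{proof}[Proof of Theorem~\ref{t:conv} given Lemma~\ref{l:bc}]
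The upper bound in \eqref{e:conv} follows from Theorem~\ref{t:main}. That theorem also shows that if the mean overlap of an equilibrium sequence tends to $q_\pm$, then its overlap distribution tends to $\delta_{q_\pm}$.

Let $b^*$ attain the maximum in $q_+(L)$, let $(b,b')$ attain the minimum in $q_-(L)$, and set $\mu=\frac12\mu_{b^*}+\frac14\mu_b+\frac14\mu_{b'}$. By (i), every limiting overlap distribution of $\mu\otimes\mu$ is at least $\frac14\delta_{q_+}+\frac18\delta_{q_-}$ as a measure. Its variance is therefore at least
\[
\min_t\Bigl\{\frac{(q_+-t)^2}4+\frac{(t-q_-)^2}8\Bigr\}=\frac{(q_+-q_-)^2}{12}=\frac{\qj^2}3 .
\]
This proves \eqref{e:conv}.

Under (S1) or (S2), let $(b,b')$ instead attain the maximum in $D(L)$. Then
\begin{multline*}
\bigl\{q_+(L)-\E\|m(b)\|^2\bigr\}+\bigl\{q_+(L)-\E\|m(b')\|^2\bigr\}+2\bigl\{\E(m(b),m(b'))-q_-(L)\bigr\}\\
=2q_+(L)-2q_-(L)-D(L)\longrightarrow0 .
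\end{multline*}
Each expression in braces is nonnegative, so each tends to zero. This gives the three stated limits. For $\mu=(\mu_b+\mu_{b'})/2$, the overlap distribution of $\mu\otimes\mu$ then converges to $\frac12(\delta_{q_-}+\delta_{q_+})$, which proves \eqref{e:eq}.
\end{proof}

\subsection{Proof of Lemma~\ref{l:bc}}\label{s:block}
Theorem~\ref{t:main}, applied to the optimizing boundary conditions, gives $\limsup_Lq_+(L)\le q_+$ and $\liminf_Lq_-(L)\ge q_-$. Also $D(L)\le2q_+(L)-2q_-(L)$. It remains to prove the opposite bounds.

Choose $\la_L\downarrow0$ so slowly that $\E\phi_N(\pm\la_L)/(\pm\la_L)\to q_\pm$. Let $\rho^\pm$ be the thermal state of $H^{(2)}\mp\la_LNR$, with the open boundary condition. By \eqref{e:var} we have $\phi_N(\pm\la_L)\le\pm\la_L\rho^\pm(R)$, and so
\begin{equation}\label{e:rhoR}
\E\rho^+(R)\ge q_+-o(1),\qquad\E\rho^-(R)\le q_-+o(1).
\end{equation}

Fix $\ell$, and let $L\ge\ell+3$. For $\kappa\in\{0,\dots,\lfloor L/(\ell+3)\rfloor-1\}^d$, define a block and a slightly larger cube by
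\[
\La^\kappa=\{2,\dots,\ell+1\}^d+(\ell+3)\kappa,\qquad\bar\La^\kappa=\{1,\dots,\ell+2\}^d+(\ell+3)\kappa .
\]
Let $K$ be the number of blocks. The cubes $\bar\La^\kappa$ are disjoint subsets of $\La_L$, and no bond joins two of them. Let $m_\kappa(\sigma)$ be the magnetization profile of the model on $\La^\kappa$ with boundary condition read from $\sigma$. Put
\[
Q(\sigma^1,\sigma^2)=\frac1K\sum_\kappa\bigl(m_\kappa(\sigma^1),m_\kappa(\sigma^2)\bigr),\qquad G(\sigma)=Q(\sigma,\sigma).
\]

Condition $\rho^\pm$ on the spins of both replicas outside $\La^\kappa$. Relative to the product of the two uncoupled block measures, the conditional law has density between $e^{-2\beta\la_L\ell^d}$ and $e^{2\beta\la_L\ell^d}$. The conditional mean of the overlap in $\La^\kappa$ is thus $(m_\kappa(\sigma^1),m_\kappa(\sigma^2))+o(1)$, uniformly in the spins and the disorder. Furthermore, $R$ differs from the average of the block overlaps by at most $2(1-K\ell^d/N)$, which tends to $\ep_\ell=2\{1-(\ell/(\ell+3))^d\}$. So \eqref{e:rhoR} gives, as $L\uparrow\infty$,
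\begin{equation}\label{e:rhoQ}
\E\rho^+(Q)\ge q_+-\ep_\ell-o(1),\qquad\E\rho^-(Q)\le q_-+\ep_\ell+o(1).
\end{equation}

Optimizing over the boundary conditions of each block, and using the Schwarz inequality for the maximum, we have $\E\rho^+(Q)\le q_+(\ell)$ and $\E\rho^-(Q)\ge q_-(\ell)$. Hence $q_+(\ell)\ge q_+-\ep_\ell$ and $q_-(\ell)\le q_-+\ep_\ell$. Since $\ep_\ell\to0$, this proves (i).

Under (S1) we have $m(-b)=-m(b)$. Thus $q_-(L)=-q_+(L)$ and $D(L)=4q_+(L)$, and (ii) follows from (i).

Under (S2) we use the following lemma, proved in the next subsection.

\begin{lemma}\label{l:conc}
Assume {\rm(S2)} and fix $\ell$. There are non-random numbers $a_L$ such that $\E\mu(|G-a_L|)\to0$ for every sequence of disorder-dependent probability measures $\mu$ that satisfy $\mu\le e^{\eta_LN}\mu_0$ with non-random $\eta_L\to0$.
\end{lemma}

All single-replica marginals of $\rho^+$ and $\rho^-$ satisfy this hypothesis, with $\eta_L=2\beta\la_L$. We combine the lemma with the identity
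\begin{equation}\label{e:GQ}
G(\sigma^1)+G(\sigma^2)-2Q(\sigma^1,\sigma^2)=\frac1K\sum_\kappa\|m_\kappa(\sigma^1)-m_\kappa(\sigma^2)\|^2 .
\end{equation}
First average \eqref{e:GQ} with $\E\rho^+$. The right-hand side is nonnegative, so \eqref{e:rhoQ} gives $a_L\ge q_+-\ep_\ell-o(1)$. Then average it with $\E\rho^-$. The average of the right-hand side is at most $D(\ell)$, so
\[
D(\ell)\ge2a_L-2(q_-+\ep_\ell)-o(1)\ge2(q_+-q_-)-4\ep_\ell-o(1).
\]
Letting $L\uparrow\infty$ and then $\ell\uparrow\infty$ proves (ii).\qed

\subsection{Proof of Lemma~\ref{l:conc}}
We express $G$ as a function of a log-concave random vector, and show that this function is exponentially concentrated on a set of probability tending to one.

\medskip\noindent\emph{Gauge transformation.}
Let $I=\mathcal B_L\cup\La_L$. For a bond $i=\{x,y\}$ write $\sigma_i=\sigma_x\sigma_y$ and $\xi_i=J_{x,y}$. For a site $i=x$ write $\xi_i=h_x$. Then
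\[
\mu_0(\sigma)=\frac{e^{\beta\sum_i\xi_i\sigma_i}}{Z(\xi)},\qquad Z(\xi)=\sum_\sigma e^{\beta\sum_i\xi_i\sigma_i}.
\]
The density $p$ of $\xi$ is log-concave and even in each coordinate.

Sample $\xi$, then sample $\sigma$ from $\mu_0$, and set $z_i=\xi_i\sigma_i$. We have $p(z)=p(\xi)$, and a change of spin variables gives $Z(z)=Z(\xi)$. Each of the $2^N$ configurations $\sigma$ therefore makes the same contribution to the law of $z$, which has density
\begin{equation}\label{e:nu}
\nu(z)=2^Np(z)\,e^{\beta\sum_iz_i}/Z(z).
\end{equation}
We also write $\nu$ for this law.

Let $I_\kappa\subset I$ consist of the sites of $\La^\kappa$ and the bonds meeting $\La^\kappa$. Define $\bar I_\kappa\subset I$ in the same way from $\bar\La^\kappa$. The sets $\bar I_\kappa$ are disjoint. Multiplying the spin at each $x$ by $\sigma_x$ turns the block with disorder $\xi$ and boundary condition $\sigma$ into the block with disorder $z$ and plus boundary condition. This changes only the signs of the local magnetizations. Hence
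\[
G(\sigma)=g(z):=\frac1K\sum_\kappa g_0(z|_{I_\kappa}),
\]
where $g_0$ is a continuous function with values in $[0,1]$ that depends only on $\beta$, $d$, and $\ell$.

Let $M=d\,\E|J_{x,y}|+\E|h_x|+1$ and $\Omega=\{z:\sum_i|z_i|\le MN\}$. Since $|z_i|=|\xi_i|$, the law of large numbers gives $\nu(\Omega)=\mathbb P(\xi\in\Omega)\to1$.

\medskip\noindent\emph{Strict convexity.}
Fix $\ep>0$. We claim that there is $c>0$, independent of $L$, such that
\begin{equation}\label{e:strict}
\nu\Bigl(\frac{z+z'}2\Bigr)\ge e^{cN}\sqrt{\nu(z)\nu(z')}\qquad\text{if }z,z'\in\Omega\text{ and }|g(z)-g(z')|\ge\ep .
\end{equation}

Note that $N\le C_\ell K$ with $C_\ell=(2\ell+6)^d$, and put $M'=8MC_\ell/\ep$. For $z,z'$ as in \eqref{e:strict}, call $\kappa$ \emph{good} if
\[
|g_0(z|_{I_\kappa})-g_0(z'|_{I_\kappa})|\ge\frac\ep2\qquad\text{and}\qquad\sum_{i\in\bar I_\kappa}(|z_i|+|z_i'|)\le M' .
\]
The first condition holds for at least $\ep K/2$ blocks, and the second fails for at most $2MN/M'\le\ep K/4$ blocks. So at least $\ep K/4$ blocks are good. Put $w=z'-z$. By uniform continuity of $g_0$ on bounded sets, there is $\zeta>0$, independent of $L$, $z$, and $z'$, such that $\sum_{i\in I_\kappa}w_i^2\ge\zeta$ for every good $\kappa$.

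For $0\le t\le1$ we have
\[
\frac{d^2}{dt^2}\log Z(z+tw)=\beta^2\Var_t\Bigl(\sum_{i\in I}w_i\sigma_i\Bigr),
\]
where $\Var_t$ is the thermal variance with disorder $z+tw$. Condition on the spins outside $\bigcup_\kappa\bar\La^\kappa$. The cubes become independent, so the variance is at least the expected sum of the conditional variances of $W_\kappa=\sum_{i\in\bar I_\kappa}w_i\sigma_i$.

For good $\kappa$, the conditional law on $\bar\La^\kappa$ is at least $e^{-2\beta M'}$ times the uniform law. The conditional variance of $W_\kappa$ is thus at least $e^{-2\beta M'}$ times its variance under the uniform law. Under the uniform law, the products of spins in $\bar\La^\kappa$ are orthonormal. For $i\in I_\kappa$ the coefficient of $\sigma_i$ in $W_\kappa$ is exactly $w_i$, because no site of $\La^\kappa$ has a neighbor outside $\bar\La^\kappa$. The uniform variance is therefore at least $\zeta$, and
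\[
\frac{d^2}{dt^2}\log Z(z+tw)\ge\beta^2e^{-2\beta M'}\zeta\,\frac{\ep N}{4C_\ell}=:8cN .
\]
It follows that $\frac12\{\log Z(z)+\log Z(z')\}-\log Z(\frac{z+z'}2)\ge cN$. With \eqref{e:nu} and the log-concavity of $p$, this proves \eqref{e:strict}.

\medskip\noindent\emph{Concentration.}
We apply the Pr\'ekopa-Leindler inequality in the usual way \cite{L}. It states that nonnegative integrable functions with $f(\frac{z+z'}2)^2\ge f_1(z)f_2(z')$ for all $z,z'$ satisfy $(\int f)^2\ge\int f_1\int f_2$.

Let $a_L$ be a median of $g$ under $\nu$, and set $U=\Omega\cap\{g\le a_L\}$ and $U'=\Omega\cap\{g\ge a_L+\ep\}$. By \eqref{e:strict} we may take $f=e^{-cN}\nu$, $f_1=\nu1_U$, and $f_2=\nu1_{U'}$. This gives $\nu(U)\nu(U')\le e^{-2cN}$. For large $L$ we have $\nu(U)\ge1/4$. Treating the lower tail in the same way, we obtain
\[
\nu\bigl(\Omega\cap\{|g-a_L|\ge\ep\}\bigr)\le8e^{-2cN}.
\]
We use the hypothesis $\mu\le e^{\eta_LN}\mu_0$ only on the event $\xi\in\Omega$, and find
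\[
\E\mu(|G-a_L|\ge\ep)\le\mathbb P(\xi\notin\Omega)+8e^{(\eta_L-2c)N}\longrightarrow0 .
\]
Since $G$ and $a_L$ lie in $[0,1]$ and $\ep$ is arbitrary, the lemma follows.\qed

\section{Discussion}\label{s:dis}
The one-sided derivatives of the two-replica free energy confine the overlap in every equilibrium sequence, classical or quantum, under the assumptions (A) and (B). This settles the conjecture of \cite{IMT} and the extensions left open there. In the EA model under (S1) or (S2), our three theorems combine into the identity
\[
\qbr^*=\qj=\tfrac12\,\ql .
\]
Thus overlap broadening, non-differentiability, and literal replica symmetry breaking are measured by a single number. We do not decide for which dimensions and temperatures this number is positive.

The converse has two limitations. First, the equality \eqref{e:eq} is proved only under (S1) or (S2). For a nonzero uniform field, for instance, we have only \eqref{e:conv}.

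Second, the states in Theorem~\ref{t:conv} are mixtures of disorder-dependent boundary conditions. We do not know in general when a single $\mu_b$ has a broad overlap distribution. Itoi and Sakamoto \cite{IS} have recently argued that, in a Gaussian random field, $\qbr$ vanishes for such unmixed states at almost all parameters. We neither use nor examine that assertion.

\appendix
\section{The assumptions (A) and (B)}\label{a:AB}
\begin{proof}[Proof of Lemma~\ref{l:AB}]
Changing $\xi_i$ by $t$ changes $\phi_N(\la)$ by at most $4|t|/N$. The Efron-Stein inequality then gives $\Var\phi_N(\la)\le16N^{-2}\sum_i\Var\xi_i$, which proves the first criterion for (A).

For the second criterion, replace $\xi_i$ by $\xi_i1_{\{|\xi_i|\le T\}}$. The truncated model satisfies the first criterion. The truncation changes $\phi_N(\la)$ in $L^1$ by at most $4N^{-1}\sum_i\E|\xi_i|1_{\{|\xi_i|>T\}}$, which tends to zero uniformly in $N$ as $T\uparrow\infty$.

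For (B), only the terms of $R$ at the $k_i$ sites on which $O_i$ acts contribute to $[R,[R,O_i^\alpha]]$. The norm of this operator is thus at most $4k_i^2/N^2$. Summing gives $\|[R,[R,H^{(2)}]]\|\le8N^{-2}\sum_i'k_i^2|\xi_i|$.
\end{proof}

To see that (A) cannot be omitted from Theorem~\ref{t:main}, take $\beta<\infty$ and $H=-\xi\sum_x\sigma_x$, with a single random variable $\xi$ uniform on $\{0,1\}$. Then $\phi$ is smooth, so $\qj=0$. The overlap distribution of the thermal state tends to $\frac12(\delta_0+\delta_{\tanh^2\beta})$, so $\qbr>0$.

For (B), take $N$ spins $1/2$ with $r=\sigma^z\otimes\sigma^z$ and $\beta=\infty$. Let $H=-N|\Psi\rangle\langle\Psi|$, where $\Psi$ is the normalized sum of the all-up and all-down vectors. The ground state $\Psi\otimes\Psi$ has $\rho(R)=0$ and $\rho(R^2)=1$, so $\qbr=1$. A unit vector whose component orthogonal to $\Psi\otimes\Psi$ has norm $t$ satisfies $\Delta\ge t^2$ and $|\rho(R)|\le3t$. By \eqref{e:var}, $0\le\phi_N(\la)\le9\la^2/4$, so $\qj=0$.

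\section{Ferromagnetic Ising model}\label{a:Ising}
Take $d=2$, $J_{x,y}=1$, and $h_x=0$ in \eqref{e:EA}. We use the following standard facts \cite{FV}. The spontaneous magnetization $\ms$ takes every value in $[0,1)$ as $\beta$ varies. The profiles satisfy $m(-)\le m(b)\le m(+)$ at every site, where $\pm$ denote the constant boundary conditions. Finally, $m(\pm)_x\to\pm\ms$ as the distance from $x$ to the boundary grows.

These facts and Lemma~\ref{l:bc}(i) give $\qj=q_+=\ms^2$. For the open boundary condition, the Schwarz inequality gives
\[
\qbr=\limsup_L\Bigl\{N^{-2}\sum_{x,y}\mu_0(\sigma_x\sigma_y)^2\Bigr\}^{1/2}\ge\lim_LN^{-2}\sum_{x,y}\mu_0(\sigma_x\sigma_y)=m_{\rm LRO}^2 .
\]
Equality is known to hold in \eqref{e:G} for this model (see \cite[section~1]{IMT} for references). With Theorem~\ref{t:main} we conclude that $\qbr=\qj=\ms^2$, so \eqref{e:main} is sharp. Since (S1) holds, this model also attains the upper bound in \eqref{e:rsb}.

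For the lower bound in \eqref{e:rsb}, keep the Hamiltonian and use the lattice-gas spins $n_x=(1+\sigma_x)/2$, with overlap $r_x^{\alpha,\gamma}=n_x^\alpha n_x^\gamma$. Write $n(b)=(1+m(b))/2$ and $n_\pm=(1\pm\ms)/2$. Theorem~\ref{t:main}, applied to $\mu_+\otimes\mu_+$ and $\mu_-\otimes\mu_-$, gives
\[
2\qj\ge n_+^2-n_-^2=\ms .
\]

For $\la>0$ we have $\psi_N(\la)/\la\le\rho(R^{1,2}-R^{1,3})$, where $\rho$ is the coupled three-replica thermal state. As in section~\ref{s:block}, condition on all spins outside a block of side $\ell$. Since $|n_x^1(n_x^2-n_x^3)|\le1$, the conditional law has density between $e^{-2\beta\la\ell^d}$ and $e^{2\beta\la\ell^d}$ relative to a product of three block measures. Letting $L\uparrow\infty$ and then $\la\downarrow0$, we get
\[
\ql\le\max_{b,b',b''}\bigl(n(b),n(b')-n(b'')\bigr)+\ep_\ell\le\bigl(n(+),n(+)-n(-)\bigr)+\ep_\ell ,
\]
where the profiles are those of $\La_\ell$. As $\ell\uparrow\infty$ the right-hand side tends to $n_+\ms$. Hence
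\[
\ql\le(1+\ms)\,\qj .
\]
Throughout the ordered phase, therefore, $0<\ql<2\qj$. The ratio $\ql/\qj$ tends to $1$ as $\ms\downarrow0$, so the lower bound in \eqref{e:rsb} is optimal.

\end{document}
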